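# A short proof of well-posedness for stochastic evolution equations reflected in a Hilbert ball

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brzeźniak and Zhang proved by penalization that stochastic evolution equations of two-dimensional Navier–Stokes type, reflected in the unit ball of a Hilbert space, are well posed. We prove their theorem without approximating the reflection. The solution is $u=v/m$, where $m(t)=1\vee\sup_{s\le t}|v(s)|$ and $v$ solves an equation without reflection, which we solve by the contraction principle. The reflection term is $L=-\int u\,d\log m$, and all its required properties can be read off from this formula. The only existence theorem for stochastic PDEs that we quote is the one for linear equations with additive noise.

## 1. Introduction

### 1.1 The theorem

Let $H$ be a real separable Hilbert space with inner product $(\cdot,\cdot)$, norm $|\cdot|$ and closed unit ball $\bar D$. Let $A$ be a self-adjoint operator on $H$ with $A\ge\lambda_1>0$. Put $V=D(A^{1/2})$ and $\|x\|=|A^{1/2}x|$, so that $V\subset H\subset V^*$. We write $\|\cdot\|_*$ for the norm of $V^*$ and $\langle\cdot,\cdot\rangle$ for the duality. No embedding is assumed compact. Let $W$ be a real Brownian motion on a filtered probability space satisfying the usual conditions.

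We study
$$
du+Au\,dt=\big(f(u)+B(u,u)\big)\,dt+\sigma(u)\,dW+dL,\qquad u(0)=u_0, \tag{1}
$$
under the hypotheses of [BZ].

- **(A1)** The maps $f:H\to V^*$ and $\sigma:H\to H$ are Lipschitz.
- **(A2)** The map $B:V\times V\to V^*$ is bilinear. With $q(x)=|x|^{1/2}\|x\|^{1/2}$, it satisfies, for all $x,y,z\in V$,
$$
\langle B(x,y),z\rangle=-\langle B(x,z),y\rangle,\qquad |\langle B(x,y),z\rangle|\le 2\,q(x)\,\|y\|\,q(z).
$$
- **(A3)** The initial value $u_0$ is $\mathcal F_0$-measurable with values in $\bar D$.

Fix $c$ such that, on $\bar D$, both $f$ and $\sigma$ are bounded by $c$ and are $c$-Lipschitz. Hypothesis (A2) gives
$$
\langle B(x,y),y\rangle=0,\qquad \|B(x,y)\|_*\le 2\,q(x)\,q(y). \tag{2}
$$

Call a process *regular* if it is adapted and its paths lie in $C([0,T];H)\cap L^2(0,T;V)$ for every $T$. Such a process is progressively measurable in $H$. If we set it to $0$ whenever it is not in $V$, it is also strongly progressively measurable in $V$, because $V$ is separable and its Borel sets are Borel in $H$.

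As in [BZ, Definition 1.1], a *solution* of (1) is a pair $(u,L)$ with the following properties.

- **(S1)** The process $u$ is regular and $\bar D$-valued.
- **(S2)** The process $L$ is $H$-valued and progressively measurable, and $L(0)=0$. Its total variation $\operatorname{Var}_T(L)$ in $H$ over $[0,T]$ satisfies $\mathbb E[\operatorname{Var}_T(L)^2]<\infty$ for every $T$.
- **(S3)** For every $t$, the integrated form of (1) holds in $V^*$ almost surely.
- **(S4)** For every $T$ and every $\phi\in C([0,T];\bar D)$, almost surely $\int_0^T(\phi-u,dL)\ge0$.

**Theorem** ([BZ, Theorem 4.1]). *Under (A1)–(A3), equation (1) has a unique solution $(u,L)$. For every $T>0$,*
$$
\mathbb E\Big[\sup_{t\le T}|u(t)|^2+\int_0^T\|u\|^2\,dt\Big]<\infty .
$$

### 1.2 Previous work

Barbu, Da Prato and Tubaro treated the reflected periodic Navier–Stokes equations [BDT1], and reflection in convex sets with additive noise [BDT2]. Răşcanu [R] and X. Zhang [Z] developed general theories for maximal monotone operators. The term $B$ in (1), however, is not monotone.

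The theorem above is due to Brzeźniak and T. Zhang [BZ]. They replace $dL$ by $-n(u^n-\pi u^n)\,dt$, where $\pi$ is the projection onto $\bar D$. Their existence proof then has five stages.

1. Well-posedness and higher moments for the nonlinear penalized equation are taken from the stochastic Navier–Stokes literature.
2. Uniform estimates are derived from Itô's formula for $|u^n|^4$, for $|u^n|^2$ and for $\operatorname{dist}(u^n,\bar D)^4$.
3. An estimate with random weights shows that $(u^n)$ is Cauchy in probability.
4. The penalty terms are shown to converge in $C([0,T];V^*)$, and lower semicontinuity of the variation gives (S2).
5. A Helly-type argument for Stieltjes integrals gives (S4).

Q. Li, Y. Li and T. Zhang [LLZ] recently treated fully local monotone coefficients, assuming that $V\subset H$ is compact. They use the same penalization and the same uniform estimates, together with pseudo-monotonicity and Mazur's lemma. The papers [BLZ1, BLZ2, LWZ] study further properties of the solution. The proof in [BZ] is the simplest earlier proof of the full theorem that I know.

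### 1.3 What is new

The new ingredient is a change of variables that removes the reflection exactly. For a continuous $H$-valued path $v$, set
$$
m_v(t)=1\vee\sup_{s\le t}|v(s)|,\qquad F(v)=m_v\,f(v/m_v),\qquad G(v)=m_v\,\sigma(v/m_v),
$$
and consider the equation without constraint
$$
dv+Av\,dt=\Big(F(v)+\frac{B(v,v)}{m_v}\Big)dt+G(v)\,dW,\qquad v(0)=u_0. \tag{3}
$$
We prove that the solution of (1) is
$$
u=\frac{v}{m_v},\qquad L(t)=-\int_0^t u\,d\log m_v. \tag{4}
$$

To see where this comes from, note that the inward normal at a point $u$ of the sphere is $-u$. One therefore expects $dL=-u\,dK$ with $K$ scalar and nondecreasing. The integrating factor $e^K$ removes this term. The smallest nondecreasing factor $e^K\ge1$ that keeps $e^{-K}v$ in the ball is $m_v$.

Unlike the reflection term, $F$ and $G$ are globally Lipschitz in the supremum norm. So (3) can be solved by the usual fixed-point argument for the *unreflected* Navier–Stokes equations. That argument is the counterpart of stage 1, and we give it in full in Section 4. Stages 2–5 are replaced by one application of the product rule, in Section 3.

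Formula (4) also gives two further facts at once. The process $L$ varies only when $|u|=1$, which needs a separate proof in [BZ, Proposition 4.6]. Moreover $\mathbb E\exp(2\operatorname{Var}_T(L))<\infty$, which is stronger than (S2).

**Credit.** Formula (4) is a multiplicative analogue of Skorokhod's formula on the half-line [Sk]. I have not seen it used for this problem. A different representation of finite-dimensional reflected diffusions by unconstrained ones appears in [IK].

The other techniques are standard. Cutting off a running space-time norm is as in [dBD], and doing so at a small level for a critical nonlinearity is as in [AV]. The seminorm $p$ in Section 4 is a device from interpolation theory and plays the role of the intermediate norm in [CM]. The uniqueness proof is that of [BZ], which uses the weight of Schmalfuss [Sc].

## 2. Standard tools

We use basic Itô calculus in a Hilbert space, including the Burkholder–Davis–Gundy inequality. For $\tau\in[0,\infty]$ put
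$$
\mathcal E_\tau(z)=\sup_{t\le\tau}|z(t)|^2+\int_0^\tau\|z\|^2\,dt .
$$
Let $\mathcal X$ be the Banach space of regular processes for which the norm $(\mathbb E\,\mathcal E_\infty(z))^{1/2}$ is finite.

We quote the following classical fact; see [P], or the linear case of [LR, Theorem 4.2.4].

**Linear theory.** *Let $g$ and $h$ be progressively measurable, with values in $V^*$ and $H$, and suppose $\mathbb E\int_0^\infty(\|g\|_*^2+|h|^2)\,dt<\infty$. Then*
$$
dz+Az\,dt=g\,dt+h\,dW,\qquad z(0)=u_0, \tag{5}
$$
*has a unique regular solution such that $\mathbb E\,\mathcal E_T(z)<\infty$ for all $T<\infty$.*

We also need the usual energy identity. We include its proof because the uniqueness argument requires a term of bounded variation.

**Lemma 1.** *Let $z$ be regular and let $\tau$ be a stopping time. Suppose that*
$$
dz+Az\,dt=g\,dt+h\,dW+d\Lambda\quad\text{on }[0,\tau].
$$
*Here $g$ and $h$ are progressively measurable with locally square integrable paths in $V^*$ and $H$. The process $\Lambda$ is adapted, continuous and of locally bounded variation in $H$.*

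*(a) On $[0,\tau]$,*
$$
d|z|^2+2\|z\|^2dt=\big(2\langle g,z\rangle+|h|^2\big)\,dt+2(z,h)\,dW+2(z,d\Lambda).
$$

*(b) Suppose also that $\Lambda=0$, that $\mathbb E\,\mathcal E_\tau(z)<\infty$, and that $\langle g,z\rangle\le\gamma\|z\|$ on $[0,\tau]$ for a measurable process $\gamma\ge0$. Then, with an absolute constant $C_0$,*
$$
\mathbb E\,\mathcal E_\tau(z)\le C_0\,\mathbb E\Big[|z(0)|^2+\int_0^\tau(\gamma^2+|h|^2)\,dt\Big].
$$

*Proof.* (a) The spectral projection $P_n=\mathbf 1_{[0,n]}(A)$ is bounded from $H$ to $V$, and hence by duality from $V^*$ to $H$. So $P_nz$, stopped at $\tau$, is a continuous $H$-valued semimartingale. The ordinary Itô formula gives
$$
d|P_nz|^2=\big(2\langle g-Az,P_nz\rangle+|P_nh|^2\big)\,dt+2(P_nz,h)\,dW+2(P_nz,d\Lambda).
$$
In both $H$ and $V$, the $P_n$ are contractions converging strongly to the identity. Integrate and let $n\to\infty$. Every term converges by dominated convergence, the stochastic integral in probability.

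(b) Let $R$ be the random variable in square brackets and let $M=\int_0^\cdot(z,h)\,dW$. Part (a) and the inequality $2\gamma\|z\|\le\gamma^2+\|z\|^2$ give $\mathcal E_\tau(z)\le2R+4\sup_{t\le\tau}|M(t)|$. By the Burkholder–Davis–Gundy inequality,
$$
4\,\mathbb E\sup_{t\le\tau}|M(t)|\le C\,\mathbb E\big[(\mathcal E_\tau(z)R)^{1/2}\big]\le\tfrac12\mathbb E\,\mathcal E_\tau(z)+\tfrac12C^2\,\mathbb ER .
$$
Absorb the first term on the right. ∎

One may always take $\gamma=\|g\|_*$ in (b). Taking $\tau=T\to\infty$ shows that the solution of (5) belongs to $\mathcal X$.

## 3. Existence

**Proposition 2.** *Equation (3) has a regular solution $v$ with $\mathbb E\,\mathcal E_T(v)<\infty$ for every $T<\infty$.*

We prove this in Section 4. First we deduce the existence part of the theorem.

Put $K=\log m_v$, $u=e^{-K}v$ and $L=-\int_0^\cdot u\,dK$. The process $K$ is adapted, continuous and nondecreasing. Also $K(0)=0$, because $|u_0|\le1$.

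Hence $u$ is regular, $u(0)=u_0$, $|u|\le1$ and $\mathcal E_T(u)\le\mathcal E_T(v)$. This gives (S1) and the moment bound in the theorem.

Test (3) against an arbitrary element of $V$ and apply the scalar product rule. Since $K$ has finite variation, we obtain
$$
du=e^{-K}dv-u\,dK=\big(-Au+f(u)+B(u,u)\big)\,dt+\sigma(u)\,dW+dL .
$$
This is (S3).

If $|u(t)|<1$, then $|v(t)|<m_v(t)$, so $m_v$ is constant near $t$. Thus the measure $dK$ is carried by $\{t:|u(t)|=1\}$. For every $\phi\in C([0,T];\bar D)$ it follows that
$$
\int_0^T(\phi-u,dL)=\int_0^T\big(1-(\phi,u)\big)\,dK\ge0 .
$$
This is (S4).

Finally, $L$ is continuous and adapted, and $\operatorname{Var}_T(L)=\int_0^T|u|\,dK=K(T)$. Therefore
$$
\mathbb E\exp\big(2\operatorname{Var}_T(L)\big)=\mathbb E\,m_v(T)^2\le1+\mathbb E\,\mathcal E_T(v)<\infty .
$$
This gives (S2). ∎

## 4. Proof of Proposition 2

### Step 1. Bounds on the coefficients

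Let $v,w$ be continuous $H$-valued paths. Clearly $|m_v(t)-m_w(t)|\le\sup_{s\le t}|v(s)-w(s)|$. The points $a=v/m_v$ and $b=w/m_w$ lie in $\bar D$, and
$$
\begin{aligned}
F(v)-F(w)&=m_v\big(f(a)-f(b)\big)+(m_v-m_w)f(b),\\
m_v(a-b)&=v-w+(m_w-m_v)\,b .
\end{aligned}
$$
Hence
$$
\|F(v)(t)\|_*\le c\,m_v(t),\qquad \|F(v)(t)-F(w)(t)\|_*\le3c\sup_{s\le t}|v(s)-w(s)|. \tag{6}
$$
The same bounds hold for $G$ in the norm of $H$.

The function $q$ need not satisfy the triangle inequality, so we replace it by the seminorm
$$
p(x)=\inf\Big\{\sum_{i=1}^nq(x_i):\ n\ge1,\ x_i\in V,\ x=\sum_{i=1}^nx_i\Big\}.
$$
We have $p\le q$, so $p$ is continuous on $V$. Applying (2) to each term of $B(\sum_i x_i,\sum_j y_j)$ gives the first inequality below, and $p(x)^4\le|x|^2\|x\|^2$ gives the second:
$$
\|B(x,y)\|_*\le2\,p(x)\,p(y),\qquad \int_0^tp(v)^4\,ds\le\mathcal E_t(v)^2. \tag{7}
$$

### Step 2. Extending a solution

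**Claim.** *There is $\delta\in(0,1]$, depending only on $c$, with the following property. Let $\bar v\in\mathcal X$ solve (3) on $[0,\tau]$, where $\tau$ is a bounded stopping time. Then some $v\in\mathcal X$ agrees with $\bar v$ on $[0,\tau]$ and solves (3) on $[0,\tau']$, where the stopping time $\tau'\in(\tau,\tau+\delta^4]$ is defined by*
$$
\int_\tau^{\tau'}\big(1+p(v)^4\big)\,dt=\delta^4. \tag{8}
$$

*Proof.* The set $S=\{v\in\mathcal X:v=\bar v\text{ on }[0,\tau]\}$ is closed and nonempty. Let $\chi(r)=1\wedge(2-r)^+$ and $I=[0,\tau+\delta^2]$. For $t\le\infty$ define a seminorm on paths by
$$
N_t(y)=\Big(\int_\tau^{t\vee\tau}p(y)^4\,ds\Big)^{1/4}.
$$
For $v\in S$ set
$$
\theta_v(t)=\chi\big(N_t(v)/\delta\big),\qquad
g_v=\mathbf 1_IF(v)+\frac{B(\theta_vv,\theta_vv)}{m_v},\qquad h_v=\mathbf 1_IG(v).
$$
These processes are progressively measurable. By (2), (6) and $|v|\le m_v$,
$$
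\|g_v\|_*\le c\,m_v\mathbf 1_I+2\|v\|,\qquad |h_v|\le c\,m_v\mathbf 1_I .
$$
So equation (5) with $(g,h)=(g_v,h_v)$ has a solution $\Gamma v\in\mathcal X$.

On $[0,\tau]$ we have $\theta_v=\mathbf 1_I=1$ and $v=\bar v$. There $\Gamma v-\bar v$ solves the linear equation with zero data, so it vanishes by Lemma 1(b). Thus $\Gamma$ maps $S$ into $S$.

We show that $\Gamma$ is a contraction. Let $v,w\in S$, fix a sample point, and write
$$
\Delta=\mathcal E_\infty(v-w)^{1/2},\qquad x=\theta_vv,\qquad y=\theta_ww .
$$
By (7), $N_\infty(v-w)\le\Delta$, and hence $|\theta_v-\theta_w|\le\Delta/\delta$. Since $\theta_v$ vanishes once $N_t(v)$ reaches $2\delta$,
$$
N_\infty(x)\le N_\infty\big(v\mathbf 1_{\{\theta_v>0\}}\big)\le2\delta,
$$
and likewise for $y$ and $w$.

At times when $\theta_v\ge\theta_w$, write $x-y=\theta_w(v-w)+(\theta_v-\theta_w)v$. At other times, exchange the roles of $v$ and $w$. This gives
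$$
p(x-y)\le p(v-w)+\frac\Delta\delta\Big(p(v)\mathbf 1_{\{\theta_v>0\}}+p(w)\mathbf 1_{\{\theta_w>0\}}\Big),
$$
so $N_\infty(x-y)\le5\Delta$. Now
$$
\frac{B(x,x)}{m_v}-\frac{B(y,y)}{m_w}=\frac{B(x-y,x)+B(y,x-y)}{m_v}+\frac{m_w-m_v}{m_vm_w}\,B(y,y).
$$
By (7), Hölder's inequality and $m_v,m_w\ge1$, the norm of this expression in $L^2(\tau,\infty;V^*)$ is at most
$$
2\cdot5\Delta\cdot(2\delta+2\delta)+2\Delta(2\delta)^2\le48\,\delta\Delta .
$$

On $[0,\tau]$ we have $g_v=g_w$ and $h_v=h_w$, and the rest of $I$ has length $\delta^2$. Combining this with (6),
$$
\|g_v-g_w\|_{L^2(0,\infty;V^*)}\le(3c+48)\,\delta\Delta,\qquad \|h_v-h_w\|_{L^2(0,\infty;H)}\le3c\,\delta\Delta .
$$
Lemma 1(b) now yields
$$
\mathbb E\,\mathcal E_\infty(\Gamma v-\Gamma w)\le2C_0(3c+48)^2\delta^2\;\mathbb E\,\mathcal E_\infty(v-w).
$$
Choose $\delta\in(0,1]$ so that the constant is less than $1$. Then $\Gamma$ has a fixed point $v\in S$.

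Define $\tau'$ by (8). On $[0,\tau']$ we have $N_t(v)\le\delta$ and $t\le\tau+\delta^2$, so $\theta_v=\mathbf 1_I=1$. Therefore $v$ solves (3) on $[0,\tau']$. ∎

### Step 3. No explosion

Start from $\tau_0=0$ and the solution $v_0$ of (5) with $g=h=0$. Applying the Claim repeatedly gives increasing bounded stopping times $\tau_k$ and processes $v_k\in\mathcal X$. Each $v_k$ solves (3) on $[0,\tau_k]$, and $v_{k+1}=v_k$ there. By (8) and (7),
$$
k\delta^4=\int_0^{\tau_k}\big(1+p(v_k)^4\big)\,dt\le\tau_k+\mathcal E_{\tau_k}(v_k)^2. \tag{9}
$$

Since $\langle B(v_k,v_k),v_k\rangle=0$, the bounds (6) allow us to apply Lemma 1(b) to $v_k$ on $[0,t\wedge\tau_k]$ with $\gamma=c\,m_{v_k}$. Also $m_{v_k}(s)^2\le1+\mathcal E_s(v_k)$. So the bounded function $e_k(t)=\mathbb E\,\mathcal E_{t\wedge\tau_k}(v_k)$ satisfies
$$
e_k(t)\le C_0\Big(1+2c^2\int_0^t\big(1+e_k(s)\big)\,ds\Big).
$$
Gronwall's lemma gives $e_k(T)\le C_T$, with $C_T$ independent of $k$. By (9) and Markov's inequality, for $k\delta^4>T$,
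$$
\mathbb P(\tau_k\le T)\le C_T\,(k\delta^4-T)^{-1/2}.
$$
Hence $\tau_k\uparrow\infty$ almost surely.

The process $v$ that equals $v_k$ on each $[0,\tau_k]$ is regular and solves (3). By monotone convergence, $\mathbb E\,\mathcal E_T(v)\le C_T$. This proves Proposition 2. ∎

## 5. Uniqueness

We first deal with the null sets in the definition of a solution. By (S3), $L$ has a $V^*$-continuous modification $\tilde L$, and almost surely the two agree at all rational times. Since $L$ has one-sided limits in $H$, these limits equal $\tilde L(t)$. So $\tilde L$ is continuous and of locally bounded variation in $H$. It gives the same Stieltjes integrals as $L$ over $[0,T]$ for rational $T$, and we replace $L$ by $\tilde L$.

The space $C([0,T];\bar D)$ is separable, and the integral in (S4) is continuous in $\phi$ and $T$. Therefore (S4) holds for all $T$ and $\phi$ outside a single null set. In particular, $\phi$ may be random.

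Let $(u,L)$ and $(u',L')$ be two solutions. Then $z=u-u'$ satisfies the hypotheses of Lemma 1(a), with $z(0)=0$ and
$$
g=f(u)-f(u')+B(z,u)+B(u',z),\qquad h=\sigma(u)-\sigma(u'),\qquad\Lambda=L-L'.
$$
By (A1), (A2) and (2),
$$
\begin{aligned}
2\langle g,z\rangle+|h|^2&\le2c|z|\|z\|+4\|u\||z|\|z\|+c^2|z|^2\\
&\le2\|z\|^2+\big(2c^2+4\|u\|^2\big)|z|^2 .
\end{aligned}
$$

Set $\rho(t)=\exp\big(-\int_0^t(2c^2+4\|u\|^2)\,ds\big)$, which lies in $(0,1]$. The continuous paths $u-\rho z$ and $u'+\rho z$ are convex combinations of $u$ and $u'$, so they stay in $\bar D$. Use the first as $\phi$ in (S4) for $(u,L)$, and the second for $(u',L')$. Adding the two inequalities gives $\int_0^t\rho\,(z,d\Lambda)\le0$.

Lemma 1(a) and the product rule now give
$$
0\le\rho(t)|z(t)|^2\le2\int_0^t\rho\,(z,h)\,dW .
$$
The right side is a nonnegative continuous local martingale starting at $0$, so it vanishes identically. Hence $u=u'$, and (S3) gives $L=L'$. This completes the proof of the theorem. ∎

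## 6. Scope of the method

The proof uses $f$ and $\sigma$ only on $\bar D$. It also applies to a cylindrical Wiener process, with $\sigma$ Lipschitz into the Hilbert–Schmidt operators: one reads $|h|$ as the Hilbert–Schmidt norm throughout.

The change of variables relies on the radial direction of the reflection and on the homogeneity of $A$ and $B$. I make no claim about other convex sets, or about the more general operators of [LLZ].
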